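\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}

\title{Periodic Singular Solutions of a Delay Differential Equation\\ With Two State-Dependent Delays via a Running Maximum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the existence theorems of Humphries, Bernucci, Calleja, Homayounfar and Snarski for periodic singular solutions of a delay differential equation with two state-dependent delays. When the delayed time is taken as the independent variable, the current time becomes the running maximum of a single piecewise linear function. The existence of a unimodal or bimodal solution is then decided by evaluating this function at two or four points. The conditions obtained are necessary and sufficient. They give the original existence theorems wherever these are true, and show that each of the two bimodal theorems lacks one inequality on part of its parameter range, for which counterexamples are provided. The solution branches, with their folds and cusp, are found by solving two linear equations.
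\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the limit $\varepsilon=0$ of the delay differential equation (DDE)
\begin{equation}\label{dde}
\varepsilon\dot u(t)=-u(t)-K_1u(t-a_1-cu(t))-K_2u(t-a_2-cu(t)).
\end{equation}
Throughout, $c>0$, $a_2>a_1>0$ and $0<K_2<1<K_1+K_2$, and we abbreviate
\[
S=K_1+K_2+1,\qquad \kappa=K_1+K_2-1>0,\qquad D=\frac{a_2}{a_1}-1>0 .
\]

For equations with one state-dependent delay, Mallet-Paret and Nussbaum proved the existence of slowly oscillating periodic solutions \cite{MPN1} and described their limiting shapes by max-plus equations \cite{MPN3}. When $K_2=0$ the limiting shape for \eqref{dde} is a sawtooth, whose fine asymptotics are given in \cite{MPN11}. With two delays and fixed $\varepsilon>0$, bifurcations were explored in \cite{HDMU,CHK}, and computer-assisted existence proofs for periodic orbits appear in \cite{BBCCL}.

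Humphries, Bernucci, Calleja, Homayounfar and Snarski \cite{H} defined singular solutions of \eqref{dde}. Their central result is the existence of three periodic families, called unimodal, type I bimodal and type II bimodal \cite[Theorems 2.2--2.4]{H}. From it they derive the branches and their bifurcations \cite[Theorems 3.1, 3.3, 3.4]{H}. (All statements and numbering refer to the arXiv version.) Each family is constructed separately, by tabulating three piecewise linear parametrisations, with five, ten and ten pieces respectively, and checking signs at the breakpoints. We know of no other proof.

Here one lemma replaces the three constructions. The idea is to move the two \emph{delayed} points first, and to let the current time be the running maximum of the time at which the right-hand side of \eqref{dde} would vanish. The parametrisation then never has to be computed. The definitions and profiles are those of \cite{H}, as is the observation that the delayed times stand still while the solution rises. Describing a limiting profile by a maximum is the idea behind the max-plus equations of \cite{MPN3}, and the running maximum is the device used in Skorokhod's reflection problem \cite{Sk}. No result from these papers is needed in our proofs.

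One qualification is necessary. As printed, \cite[Theorem 2.3]{H} is false for some parameters with $K_1<1+\sqrt{K_2}$, and \cite[Theorem 2.4]{H} is false for some with $K_1<1$. We prove both statements outside these ranges. Inside them we find the one further inequality that is necessary and sufficient. Thus the conclusions of the three existence theorems are proved for every choice of parameters for which they are true.

All the profiles that we need have the following form.

\begin{definition}\label{def:profile}
Let $(\sigma_j)_{j\in\Z}$ and $(\tau_j)_{j\in\Z}$ be strictly increasing, with $\sigma_{j+N}=\sigma_j+1$ and $\tau_{j+N}=\tau_j+1$ for some $N\ge1$. Define a $1$-periodic, right-continuous function $w$ by
\[
w(x)=x-\sigma_j\qquad\text{for }\tau_{j-1}\le x<\tau_j .
\]
Given $T>0$ and $n\in\N_0$, the \emph{profile} $\Gamma$ is the graph of
\[
u(t)=\frac{T\bigl(n+w(t/T)\bigr)-a_1}{c},
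\]
together with the closed vertical segments that fill its downward jumps. We call these segments \emph{drops}.
\end{definition}

The next definition is \cite[Definition 1.2]{H} for such profiles and for solutions defined for all time. We write $P_i$ for the point denoted there by $\Gamma(\mu_i)$.

\begin{definition}\label{def:sol}
A \emph{singular solution} with profile $\Gamma$ consists of continuous paths $P_i=(t_i,u_i):\R\to\Gamma$, $i=0,1,2$, with these properties.
\begin{enumerate}
\item $P_0$ runs monotonically forward through all of $\Gamma$, possibly with pauses.
\item $t_i=t_0-a_i-cu_0$ for $i=1,2$.
\item The function $F=-u_0-K_1u_1-K_2u_2$ is negative on $J^-=\operatorname{int}\{\eta:P_0(\eta)\text{ lies on a drop}\}$ and vanishes on $J^*=\R\setminus J^-$.
\end{enumerate}
It is \emph{periodic} if some shift of $\eta$ translates all three paths by $(T,0)$.
\end{definition}

In Section~\ref{sec:sing} we prove the lemma and the existence theorem, and compare the latter with the statements in \cite{H}. Section~\ref{sec:bif} treats $K_1$ as a bifurcation parameter, and Section~\ref{sec:conc} contains some closing remarks.

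\section{Singular Solutions}\label{sec:sing}

Fix a profile and write
\begin{equation}\label{rhobeta}
\frac{a_2-a_1}{T}=m+\rho,\quad m\in\N_0,\quad 0\le\rho<1,
\qquad\qquad \beta=S\Bigl(\frac{a_1}{T}-n\Bigr).
\end{equation}
We call $(n,m)$ the \emph{indices} of the profile. For points $P_0,P_1,P_2\in\Gamma$ put
\[
w_i=\frac{a_1+cu_i}{T}-n,\qquad x=\frac{t_0}{T},\qquad s=x-w_0 .
\]
In the coordinates $(x,s)$ the curve $\Gamma$ is a staircase. Its sloping parts are $s=\sigma_j$, $\tau_{j-1}\le x\le\tau_j$, and its drops are $x=\tau_j$, $\sigma_j\le s\le\sigma_{j+1}$. The delay relations become
\begin{equation}\label{delays}
t_1/T=s-n,\qquad t_2/T=s-\rho-n-m,
\end{equation}
and the right-hand side of \eqref{dde} satisfies
\begin{equation}\label{Fyx}
cF/T=y-x,\qquad\text{where}\quad y=\beta+s-K_1w_1-K_2w_2 .
\end{equation}
Both $s$ and $y$ are determined by the delayed points alone. By \eqref{delays}, $y$ lies between the left and right limits at $s$ of the right-continuous function
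\begin{equation}\label{h}
h(s)=\beta+s-K_1w(s)-K_2w(s-\rho).
\end{equation}
This function has slope $-\kappa<0$, jumps only upwards, and satisfies $h(s+1)=h(s)+1$. In particular $y\le h(s)$.

\begin{lemma}\label{lem}
$\Gamma$ is the profile of a singular solution if and only if, for all $j$,
\begin{equation}\label{crit}
h(\sigma_j)=\tau_j\qquad\text{and}\qquad h(s)<\tau_j\quad\text{for }\sigma_j<s<\sigma_{j+1}.
\end{equation}
The solution can then be chosen periodic, with all three paths monotone.
\end{lemma}

\begin{proof}
Assume \eqref{crit}. Let $s$ increase at unit speed and place $P_1,P_2$ on $\Gamma$ according to \eqref{delays}. Whenever one of them meets a drop, hold $s$ fixed while that point descends at unit speed. If both meet a drop, let them take turns. Then $(s,y)$ traces, continuously and without pausing, the graph of $h$ with its jumps filled in. Define
\[
x(\eta)=\max_{\eta'\le\eta}y(\eta').
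\]
Let $\eta_j$ be the instant at which $(s,y)=(\sigma_j,\tau_j)$. By \eqref{crit}, $y<\tau_j$ while $\sigma_j<s<\sigma_{j+1}$. Also $h(\sigma_{j+1}-)<\tau_j$, because $h$ decreases between jumps. At $s=\sigma_{j+1}$ the value $y$ climbs to $\tau_{j+1}$, passing $\tau_j$ at a single instant $\eta_j'$. Hence
\begin{itemize}
\item on $(\eta_j,\eta_j')$ we have $y<x=\tau_j$, and $s$ runs from $\sigma_j$ to $\sigma_{j+1}$;
\item on $[\eta_j',\eta_{j+1}]$ we have $s=\sigma_{j+1}$, and $y=x$ increases strictly from $\tau_j$ to $\tau_{j+1}$.
\end{itemize}
So $(x,s)$ runs through the staircase and defines $P_0$. Intervals of the first kind make up $J^-$ and those of the second kind make up $J^*$, so \eqref{Fyx} gives the required signs. The construction is periodic.

Conversely, take a singular solution and a value $s\in[\sigma_j,\sigma_{j+1})$. At the last instant at which this value is attained, continuity from the right gives $x=\tau_j$ and $y=h(s)$. Since $F\le0$, we get $h(s)\le\tau_j$. If $s>\sigma_j$ the instant lies in $J^-$, so the inequality is strict. Finally, when $\tau_{j-1}<x<\tau_j$ we have $F=0$ and so $x=y\le h(\sigma_j)$. Hence $h(\sigma_j)\ge\tau_j$.
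\end{proof}

It suffices to check \eqref{crit} on one period, and to check the inequality only at the jumps of $h$. As an illustration, take one delay ($K_2=0$, with $P_2$ omitted) and $w(x)=x$ on $[0,1)$. Then $h$ jumps only at the integers and \eqref{crit} reduces to $\beta=1$. This is the sawtooth of period $T=a_1(1+K_1)/(1+n(1+K_1))$.

For two delays, the profiles of \cite{H} have $0<\rho<1$ and are given on $[0,1)$ by
\[
\text{unimodal:}\quad w(x)=x,\qquad\qquad
\text{bimodal:}\quad w(x)=\begin{cases}x,&0\le x<\tau,\\ x-\rho,&\tau\le x<1,\end{cases}
\]
where $\rho<\tau<1$. A bimodal profile is of \emph{type I} if $\rho+\tau>1$, and of \emph{type II} if $\rho+\tau<1$.

\begin{theorem}\label{thm:main}
A unimodal, type I or type II profile is the profile of a singular solution of period $T$ if and only if, respectively,
\begin{align}
\beta&=1+K_2(1-\rho), &&& &\kappa\rho>K_2; \tag{U}\label{U}\\
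\beta&=1+(K_1-1)\rho, & \tau&=1-K_2+\kappa\rho, & &\kappa(\tau-\rho)>K_1\rho,\quad \kappa(\rho+\tau-1)>K_2\rho; \tag{I}\label{I}\\
\beta&=1+(K_1-1)\rho, & \tau&=1-K_2+(\kappa+K_2)\rho, & &\kappa(\tau-\rho)>\max\{K_1,1\}\rho. \tag{II}\label{II}
\end{align}
\end{theorem}

\begin{proof}
For the unimodal profile, $h$ jumps at $0$ and $\rho$ modulo $1$, and \eqref{crit} reads
\[
h(0)=\beta-K_2(1-\rho)=1,\qquad h(\rho)=h(0)-\kappa\rho+K_2<1 .
\]
This is \eqref{U}.

For a bimodal profile, $(\sigma_0,\tau_0)=(0,\tau)$ and $(\sigma_1,\tau_1)=(\rho,1)$. The equalities in \eqref{crit} are
\[
h(\rho)=\beta+\rho-K_1\rho=1,\qquad h(0)=\beta-K_2w(1-\rho)=\tau .
\]
Since $w(1-\rho)$ equals $1-\rho$ for type I and $1-2\rho$ for type II, these are the stated formulas for $\beta$ and $\tau$. Modulo $1$, the only other jumps of $h$ are one of size $K_1\rho$ at $\tau$ and one of size $K_2\rho$ at $\rho+\tau$. At these jumps \eqref{crit} requires
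\begin{align*}
h(\tau)&=1-\kappa(\tau-\rho)+K_1\rho<1 &&\text{(both types)},\\
h(\rho+\tau-1)&=\tau-\kappa(\rho+\tau-1)+K_2\rho<\tau &&\text{(type I, where }0<\rho+\tau-1<\rho),\\
h(\rho+\tau)&=1-\kappa(\tau-\rho)+\rho<1 &&\text{(type II, where }\tau<\rho+\tau<1).
\end{align*}
These are the stated inequalities.
\end{proof}

This completes the existence proof. Note that \eqref{U} and \eqref{I} each force $\kappa>K_2$, that is, $K_1>1$.

We now translate the theorem into the variables of \cite{H}. There $T_1=\tau T$ and $T_2=(1-\tau)T$, while $\rho T$ is written as $\theta T$, $T_2+\theta T_1$ or $\theta T_2$ in the unimodal, type I and type II cases. Put
\begin{gather*}
\alpha=m-nD,\qquad Q=1-m(K_1-1)+nS,\qquad R=S-D(K_1-1),\\
G=K_2R-\kappa(D-\alpha S),\qquad H=G-K_2(D-\alpha S).
\end{gather*}
Expanded, $G$ and $H$ are the polynomials $G_{nm}(K_1)$ and $H_{nm}(K_1)$ of \cite{H}. By \eqref{rhobeta}, the equation for $\beta$ in \eqref{U} is equivalent to
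\begin{equation}\label{TU}
T=\frac{a_1S+(a_2-a_1)K_2}{1+(m+1)K_2+nS}.
\end{equation}
In the bimodal cases it is equivalent to $QT=a_1R$, which gives $Q\rho T=a_1(D-\alpha S)$. For $Q\ne0$, the equations for $\tau$ therefore say that $T_2=a_1G/Q$ for type I and $T_2=a_1H/Q$ for type II.

\begin{corollary}\label{cor}
Let $n,m\in\N_0$. In (ii) and (iii) let $Q\ne0$, $T=a_1R/Q$ and $T_1=T-T_2$.
\begin{enumerate}[(i)]
\item Let $T$ be given by \eqref{TU}. If $\theta=(a_2-a_1)/T-m$ lies in $(K_2/\kappa,1)$, there is a unimodal singular solution of period $T$.
\item Let $K_1>1$, $T_2=a_1G/Q>0$ and $\theta=(a_2-a_1-mT-T_2)/T_1$. Suppose that
\[
0<\theta<1-\frac1{K_1},\qquad \frac{K_2T_2}{K_1-1}<\theta T_1<T_1-\frac{T_2}{K_2}.
\]
The type I solution exists if and only if
\begin{equation}\label{extraI}
(\kappa+K_1)(T_2+\theta T_1)<\kappa T_1,
\end{equation}
and this is automatic when $K_1\ge1+\sqrt{K_2}$.
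\item Let $T_2=a_1H/Q>0$ and $\theta=(a_2-a_1-mT)/T_2$. Suppose that
\[
0<\theta<\min\Bigl\{1,\ \frac{T_1}{T_2}+1-\frac1{K_2}\Bigr\}.
\]
If $K_1\ge1$, the type II solution exists. If $K_1<1$, it exists if and only if
\begin{equation}\label{extraII}
\theta<\Bigl(1-\frac1{K_1+K_2}\Bigr)\frac{T_1}{T_2}.
\end{equation}
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) is \eqref{U}. In (ii) and (iii) the hypotheses give $T>0$, $0<\rho<\tau<1$, the correct type, and the equations for $\beta$ and $\tau$. The lower bound on $\theta T_1$ in (ii) is $\kappa(\rho+\tau-1)>K_2\rho$. Condition \eqref{extraI} is $\kappa(\tau-\rho)>K_1\rho$, and \eqref{extraII} is $\kappa(\tau-\rho)>\rho$.

It remains to see when $E=\kappa(\tau-\rho)-K_1\rho$ is automatically positive. After substituting for $\tau$, it is an affine function of $\rho$ with value $\kappa(1-K_2)>0$ at $\rho=0$. For type I, $\tau<1$ means $\rho<K_2/\kappa$, and at this endpoint $E=((K_1-1)^2-K_2)/\kappa$. For type II, $\rho+\tau<1$ means $\rho<K_2/(K_1+2K_2)$, and at this endpoint $E=K_1(K_1-1)/(K_1+2K_2)$. These endpoint values are nonnegative for $K_1\ge1+\sqrt{K_2}$ and $K_1\ge1$ respectively.
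\end{proof}

Part (i) is \cite[Theorem 2.2]{H}. The hypotheses of (ii) are those of \cite[Theorem 2.3]{H}, where \eqref{extraI} is absent. In \cite[Theorem 2.4]{H} the hypotheses of (iii) are supplemented by \eqref{extraII} when $K_1\ge1$, and by
\begin{equation}\label{printed}
\theta<\min\Bigl\{1-\frac{(1-K_1)T_1}{K_1T_2},\ \frac{\kappa T_1}{(\kappa+K_1)T_2}\Bigr\}
\end{equation}
when $K_1<1$. Conversely, when $Q\neq0$ every bimodal solution in Theorem~\ref{thm:main} satisfies these printed hypotheses. Indeed, the bounds that do not appear in \eqref{I} or \eqref{II} amount to $1-\tau<K_2(1-\rho)$ and $\tau<K_1(1-\rho)$. These say that $h(\rho-)<\tau$ and $h(1-)<1$, and so follow from \eqref{crit}.

The next two examples show that \eqref{extraI} and \eqref{extraII} cannot be omitted. Both have $c=1$, $K_2=1/2$, $n=0$ and $m=1$, and both can be checked without Lemma~\ref{lem}.

\begin{example}
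Take $K_1=3/2$, $a_1=19$, $a_2=85$. Then $T=48$, $T_1=42$, $T_2=6$ and $\theta=2/7$. The hypotheses of \cite[Theorem 2.3]{H} hold, since $0<2/7<1/3$ and $6<12<30$. The profile is $u=t-19$ on $[0,42)$ and $u=t-37$ on $[42,48)$. Consider the drop at $t=48$, with $u$ just below $-13$. The delayed times are just above $42$ and $-24$, and both delayed values are close to $5$. Whatever the parametrisation, $F$ is close to $13-\frac{15}2-\frac52=3$, whereas it should be negative.
\end{example}

\begin{example}
Take $K_1=3/4$, $a_1=124$, $a_2=448$. Then $T=288$, $T_1=171$, $T_2=117$ and $\theta=36/117$. The upper bounds on $\theta$ in (iii) and \eqref{printed} are $1$, $54/117$, $60/117$ and $171/468$, so the hypotheses of \cite[Theorem 2.4]{H} hold. The profile is $u=t-124$ on $[0,171)$ and $u=t-160$ on $[171,288)$. On the drop at $t=288$, with $u$ just below $-43$, the delayed times are just above $207$ and $-117$. The delayed values are close to $47$ and $11$, so $F$ is close to $43-\frac{141}4-\frac{11}2=\frac94>0$.
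\end{example}

The first discrepancy comes from the expression for $cF(10j+8)$ in the proof of \cite[Theorem 2.3]{H}, which should equal $T(h(\tau)-1)$. The second arises because \eqref{extraII} and the last bound in \eqref{printed} are assigned to the wrong ranges of $K_1$.

\section{Bifurcation Branches}\label{sec:bif}

We now fix $(n,m)$ and vary $K_1>1-K_2$. By \eqref{rhobeta}, $T=(a_2-a_1)/(m+\rho)$ and $\beta=S(\alpha+\rho)/D$, so the equations for $\beta$ in Theorem~\ref{thm:main} are linear in $\rho$. Their solutions $\rho_U$ (unimodal) and $\rho_B$ (bimodal, for $R\ne0$) satisfy
\begin{align}
1-\rho_U&=\frac{(\alpha+1)S-D}{S+DK_2}, & \rho_U-\frac{K_2}{\kappa}&=\frac{-G}{\kappa(S+DK_2)},\label{rhoU}\\
\rho_B&=\frac{D-\alpha S}{R}, & \frac{K_2}{\kappa}-\rho_B&=\frac{G}{\kappa R}.\label{rhoB}
\end{align}
The bifurcation results are read off from the signs in these identities. With $z=K_1+K_2$ we have
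\[
G=\alpha(z^2-1)-Bz+C,\qquad B=D(1+K_2)-K_2,\qquad C=K_2+D(1+K_2+K_2^2)>|B| .
\]
Let $M^-_{nm}<M^+_{nm}$ be the real roots of $G$ as a polynomial in $K_1$, with $M^+_{nm}$ denoting the only root if $\alpha=0$. Put
\[
L_{nm}=\frac{D}{\alpha+1}-1-K_2,\qquad \alpha^*=\frac{D}{2+K_2}-1,\qquad \alpha^{**}=\frac{C-\sqrt{C^2-B^2}}{2}.
\]
In the notation of \cite{H}, $m^*(n)=nD+\alpha^*$ and $m^{**}(n)=nD+\alpha^{**}$. The following theorem contains \cite[Theorem 3.1]{H}.

\begin{theorem}\label{thm:legs}
The set of $K_1$ for which there is a unimodal singular solution with indices $(n,m)$ is
\begin{enumerate}[(i)]
\item $(\max\{L_{nm},M^+_{nm}\},\infty)$ if $-1<\alpha<0$, or if $\alpha=0<B$;
\item $(L_{nm},M^+_{nm})$ if $0<\alpha\le\alpha^*$, where $1<L_{nm}<M^+_{nm}$ for $\alpha<\alpha^*$, and $1=L_{nm}=M^-_{nm}$ for $\alpha=\alpha^*$;
\item $(M^-_{nm},M^+_{nm})$ if $\max\{0,\alpha^*\}<\alpha<\alpha^{**}$ and $B>0$, where $M^-_{nm}>1$;
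\item empty in all other cases, and in particular if $\alpha\le-1$ or $\alpha\ge\alpha^{**}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{U} and \eqref{rhoU}, the solution exists if and only if $\alpha>-1$, $K_1>L_{nm}$ and $G<0$. Note that $G>0$ at $z=1$, that $G$ increases with $\alpha$ for $z>1$, and that $\alpha^{**}\ge0$ is the smaller zero of the discriminant $4\alpha^2-4C\alpha+B^2$. We use two observations.

(a) \emph{If $-1<\alpha\le\alpha^*$, then $L_{nm}\ge1$ and $G<0$ immediately to the right of $L_{nm}$.} At $K_1=L_{nm}$ we have $\rho_U=1$. If $\alpha<\alpha^*$ then $L_{nm}>1$, so $K_2/\kappa<1$ and $G<0$ there by \eqref{rhoU}. If $\alpha=\alpha^*$ then $L_{nm}=1$, $G(1)=0$, and
\[
G'(1)=2\alpha^*(1+K_2)-B=-2-K_2-\frac{DK_2(1+K_2)}{2+K_2}<0 .
\]

(b) \emph{If $\alpha>\alpha^*$, then $L_{nm}<1$ and $G>0$ for $1-K_2\le K_1\le1$.} For $\alpha=\alpha^*$, the polynomial $G$ is positive at the left end of this interval and crosses zero downwards at the right end. Having degree at most two, it is positive in between. Now increase $\alpha$.

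In case (i), $G$ is concave, positive at $z=1$ and eventually negative, so $G<0$ precisely for $K_1>M^+_{nm}$. In case (ii), $G$ is convex and (a) applies. In case (iii), the discriminant is positive, and the vertex $z=B/(2\alpha)$ exceeds $1$ because $\alpha^{**}<B/2$. Both roots therefore have $z>1$, and (b) gives $M^-_{nm}>1>L_{nm}$.

The remaining cases are $\alpha\le-1$, which is excluded above; $\alpha\ge0\ge B$, where $G>0$ for $z>1$; and $\alpha\ge\alpha^{**}$ with $B>0$, where $G\ge G|_{\alpha=\alpha^{**}}\ge0$ for $z>1$.
\end{proof}

We turn to the junctions between legs. Two families \emph{coincide} at a value of $K_1$ if their periods and profiles have the same limits there. For $\alpha>0$ write
\[
L=L_{n,m-1}=\frac D\alpha-1-K_2,\qquad \alpha_c=\frac{D-1}{2+K_2}.
\]
Then
\begin{equation}\label{atL}
D-\alpha S=\alpha(L-K_1),\qquad\quad R\big|_{K_1=L}=\frac{D(2+K_2)}{\alpha}(\alpha-\alpha_c).
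\end{equation}
The next result is the fold theorem \cite[Theorem 3.3]{H}, whose hypothesis $nD<m<m^\dagger(n)$ is here expressed in terms of $\alpha$.

\begin{theorem}\label{thm:foldI}
Let $0<\alpha<\min\{\alpha_c,\,D/(3+K_2)\}$. For some $\delta>0$ and all $K_1\in(M^+_{nm}-\delta,M^+_{nm})$ there are a unimodal and a type I singular solution with indices $(n,m)$. The two families coincide at $K_1=M^+_{nm}$.
\end{theorem}

\begin{proof}
The hypotheses give $D>1$ and $L>2$. At $K_1=L$ we have $G=K_2R<0$ by \eqref{atL}. Hence $M^+_{nm}>L>2$, and $R<0$ at $M^+_{nm}$ because $R$ decreases with $K_1$.

As $K_1\uparrow M^+_{nm}$, the identities \eqref{rhoU} and \eqref{rhoB} show that $\rho_U$ and $\rho_B$ tend to $K_2/\kappa\in(0,1)$, with $\rho_B<K_2/\kappa<\rho_U$. So \eqref{U} holds, and $\tau=1-K_2+\kappa\rho_B$ tends to $1$ from below, which makes the bimodal profile of type I. In the limit the two inequalities in \eqref{I} become $(K_1-1)^2>K_2$ and $K_1>1$. Both hold because $M^+_{nm}>2$. The periods have the same limit, and the second tooth disappears as $\tau\to1$.
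\end{proof}

\begin{theorem}\label{thm:foldII}
Let $0<\alpha<D/2$. There is $\delta>0$ for which the following statements hold, where unimodal solutions have indices $(n,m-1)$ and type II solutions have indices $(n,m)$.
\begin{enumerate}[(i)]
\item If $\alpha<\alpha_c$, both solutions exist for $K_1\in(L,L+\delta)$, and they coincide at $K_1=L$.
\item If $\alpha_c<\alpha\le\alpha^*+1$, the unimodal solution exists for $K_1\in(L,L+\delta)$ and the type II solution for $K_1\in(L-\delta,L)$. They coincide at $K_1=L$.
\item If $\alpha>\alpha^*+1$, then $1-K_2<L<1$ and the type II solution exists for $K_1\in(L-\delta,L)$. The unimodal solution exists on the disjoint interval $(M^-_{n,m-1},M^+_{n,m-1})$, with $M^-_{n,m-1}>1$, if $1<\alpha<\alpha^{**}+1$. It exists for $K_1>M^+_{n,m-1}>1$ if $\alpha\le1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bound $\alpha<D/2$ says that $L>1-K_2$. By \eqref{rhoB} and \eqref{atL}, $\rho_B$ tends to $0$ through positive values as $K_1\downarrow L$ if $\alpha<\alpha_c$, and as $K_1\uparrow L$ if $\alpha>\alpha_c$. Then $\tau\to1-K_2\in(0,1)$, so near $L$ the profile is of type II and \eqref{II} holds. In the limit the drop at $\tau$ vanishes, leaving the unimodal profile of period $(a_2-a_1)/m$.

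In (i) and (ii) we have $-1<\alpha-1\le\alpha^*$. Observation (a) in the proof of Theorem~\ref{thm:legs}, applied to $(n,m-1)$, gives the unimodal solution immediately to the right of $L$. It has $\rho_U\to1$, so its period also tends to $(a_2-a_1)/m$.

In (iii), the remaining claims follow from Theorem~\ref{thm:legs}(i),(iii) and observation (b), applied to $(n,m-1)$. Here $\alpha\ge1$ implies $D>2$, and so $B>0$.
\end{proof}

This is \cite[Theorem 3.4]{H}, with two tacit restrictions made explicit. Part (ii) needs $\alpha>0$, since otherwise $L$ is undefined or negative. The bounded unimodal leg in (iii) needs $\alpha>1$, since otherwise the leg is unbounded.

The cusp of \cite{H} is the value $\alpha=\alpha_c>0$ separating (i) from (ii). There, at $K_1=L$, both $R$ and $D-\alpha S$ vanish. Every small $\rho>0$ then satisfies \eqref{II}, so the type II leg is vertical as the fold disappears.

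\section{Conclusions}\label{sec:conc}

Lemma~\ref{lem} reduces the existence of a singular solution of \eqref{dde} to a comparison of the peaks of one function. For the three families of \cite{H} this gives exact existence conditions, and the legs, folds and cusp follow from \eqref{rhoU} and \eqref{rhoB}. The lemma applies unchanged to profiles with $N$ teeth per period, for which at most $2N$ values of $h$ are needed. Like the theorems of \cite{H}, our results concern $\varepsilon=0$, and we make no claim about persistence for $\varepsilon>0$.

\end{document}
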